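\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\LL}{{\rm L}}
\newcommand{\CC}{{\rm C}}
\newcommand{\Cb}{{\rm C}_{\rm b}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\sgn}{{\rm sign}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Res}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Delay and asymptotic shape of expanding fronts\\ in bistable equations with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

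\begin{document}

\maketitle

\begin{abstract}
We determine the long-time behavior of the localized solutions that spread under a bistable reaction-diffusion equation driven by $(-\Delta)^s$, in every dimension and for every $s\in(0,1)$.
Each of them converges uniformly to the traveling wave, placed at a universal radius $R(t)$ up to a shift that depends on the direction.
The delay of $R(t)$ behind the planar wave is of order $t^{1-2s}$ if $s<1/2$. In dimension at least two, it is of order $(\ln t)^2$ if $s=1/2$ and $\ln t$ if $s>1/2$.
We compute the leading constants for all $s$, and all the unbounded terms for $s>1/4$.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}

We study how a bounded nucleus of a stable phase invades the whole space when diffusion has a long range. The model is
\begin{equation}\label{E}
 \partial_t u+(-\Delta)^s u=f(u)\quad\text{in }(0,+\infty)\times\R^N,\qquad u(0,\cdot)=u_0,
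\end{equation}
where $N\geq1$, $s\in(0,1)$, and $u_0$ is measurable with values in $[0,1]$.
The reaction $f\in\CC^\infty([0,1])$ is bistable and favors the state~$1$: for some $\theta\in(0,1)$,
\begin{equation}\label{Bistable}
 \begin{gathered}
 f(0)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\\
 f<0\text{ on }(0,\theta),\qquad f>0\text{ on }(\theta,1),\qquad \int_0^1f>0.
 \end{gathered}
\end{equation}
We call $u$ a \emph{spreading solution} if
\begin{equation}\label{Spreading}
 \limsup_{|x|\to+\infty}u_0(x)<\theta\qquad\text{and}\qquad u(t,\cdot)\underset{t\to+\infty}{\longrightarrow}1\quad\text{locally uniformly.}
\end{equation}
For instance, the indicator function of any bounded set containing a large ball generates such a solution (see Remark~\ref{RqSpread}).

By results of Gui and Zhao \cite[Th.\ 1.1, Prop.\ 3.2 and 4.1]{GZ}, there exist a velocity $c>0$ and a profile $\phi\in\CC^2(\R)$ such that
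\begin{equation}\label{W}
 (-\partial_\xi^2)^s\phi-c\phi'=f(\phi),\qquad \phi(-\infty)=1,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=0,
\end{equation}
and such that the function $m:=-\phi'$ satisfies
\begin{equation}\label{Decay}
 0<m(\xi)\leq C(1+|\xi|)^{-1-2s}.
\end{equation}
Thus $\phi(x\cdot e-ct)$ solves \eqref{E} for every unit vector $e$.

When $s=1/2$, Equation~\eqref{W} is the Weertman equation, which describes a straight dislocation gliding under an applied stress (see~\cite{Josien}). Spreading solutions then represent a separating dipole ($N=1$) or an expanding loop ($N=2$) in the scalar isotropic Peierls--Nabarro model.
Each part of a loop is pulled back by all the others. This force decreases as the loop grows, but it is not integrable in time, so that the planar wave alone does not give the position of the loop.

\paragraph{Spreading in reaction-diffusion equations}

Three questions can be asked about a spreading solution.
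\begin{enumerate}
 \item[(i)] Does it converge to the profile $\phi$ in an expanding frame that is independent of $u_0$?
 \item[(ii)] How far does this frame lag behind the sphere of radius $ct$?
 \item[(iii)] Does the solution become spherically symmetric?
\end{enumerate}

For the Laplacian, the answers are known. Aronson and Weinberger \cite{AW} located the front at $|x|=ct+o(t)$. For $N=1$, Fife and McLeod \cite{FM} proved convergence to two diverging waves, with a bounded lag. In higher dimension, curvature creates a logarithmic lag \cite{Uchiyama,Roussier}, and spherical symmetry is in general not restored \cite{Yagisita,Roussier,Rossi}. Finally, Roquejoffre and Roussier-Michon \cite{RR} showed that, for large compactly supported data, the solution converges to the wave placed at $|x|=ct-\frac{N-1}{c}\ln t+\sigma(x/|x|)$, where $\sigma$ is a Lipschitz function.

For $s<1$, the theory mostly concerns traveling waves and front-like data. In dimension one, the wave attracts such data exponentially fast. This was proved with the squeezing technique of Chen \cite{Chen}, by Achleitner and Kuehn \cite{AK} for $s>1/2$ and by Josien \cite{Josien} for $s=1/2$; see also \cite{MNW}. Pyramidal waves were built in \cite{CW} for $s>1/2$.
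For localized data, the size needed for invasion is estimated in \cite{FZ}, and it is known that the front lies at $|x|=ct+o(t)$ (see the introduction of \cite{ZZ}). To our knowledge, no sharper estimate was available, and the above questions were open for every $s<1$.

The effect of curvature is better understood for balanced reactions. In a sharp-interface limit, fronts then move by mean curvature if $s\geq1/2$ and by fractional mean curvature if $s<1/2$; see \cite{IS,PV,HP1,HP2}, and \cite{GM} for $N=1$. These results locate an interface up to a small fraction of its diameter, whereas Question~(i) requires a small fraction of its thickness. They also concern the case $c=0$, in which the linearized operator
\begin{equation}\label{DefLin}
 \Lin g:=(-\partial_\xi^2)^sg-cg'-f'(\phi)g
\end{equation}
is symmetric. For $c>0$ and $s=1$, the weight $\ee^{c\xi}$ restores this symmetry, but exponential weights cannot be used when $s<1$.

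\paragraph{Main results}

Our first result provides a substitute for the function $\ee^{c\xi}m(\xi)$.

\begin{proposition}\label{PropPsi}
There exists a unique $\psi\in\LL^1(\R)$ such that $\int\psi m=1$ and $\int\psi\,\Lin g=0$ for all $g\in\Cb^\infty(\R)$. It is nonnegative and, for all $H\geq1$,
\begin{equation}\label{TailPsi}
 \int_{|\xi|>H}\psi(\xi)\,\dd\xi\leq CH^{-2s}.
\end{equation}
\end{proposition}

The number $\mu:=\int\psi>0$ plays the role of a mobility. We also set
\begin{equation}\label{DefOmega}
 a_N:=\frac{s4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)}\qquad\text{and, if }s<\tfrac12,\qquad
 \omega:=\frac{\Gamma(\frac N2+s)\,\Gamma(\frac12-s)}{2\sqrt\pi\,\Gamma(\frac N2-s)\,\Gamma(1-s)}.
\end{equation}
The first constant normalizes $(-\Delta)^s$, and the second one is proportional to the fractional mean curvature of the unit sphere. Last, we define
\begin{align*}
 \gamma_1&:=\frac{\mu\,\omega}{(1-2s)\,c^{2s}}&&\text{if }s<\tfrac12,\\
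 \gamma_2&:=\frac{(N-1)\,a_1}{2(2s-1)\,c}\iint_{\R^2}|\xi-\xi'|^{1-2s}\psi(\xi)\,m(\xi')\,\dd\xi\,\dd\xi'&&\text{if }s>\tfrac14,\ s\neq\tfrac12.
\end{align*}
The double integral is finite by \eqref{Decay} and \eqref{TailPsi}. Our main result answers the three questions.

\begin{theorem}\label{Th}
Let $N\geq1$ and $s\in(0,1)$, and let $f$ satisfy \eqref{Bistable}. There exists a function $R(t)$, depending only on $N$, $s$ and $f$, with the following properties.
\begin{enumerate}
 \item[(i)] For every spreading solution $u$, there exists $\sigma\in\CC(\Sph)$ such that
 \begin{equation}\label{Cv}
  \lim_{t\to+\infty}\ \sup_{r\geq0,\ e\in\Sph}\big|u(t,re)-\phi\big(r-R(t)-\sigma(e)\big)\big|=0.
 \end{equation}
 If $u_0$ has compact support, then $\sigma$ is Lipschitz continuous.
 \item[(ii)] If $s>1/4$, one can take
 \begin{equation}\label{Delay}
  R(t)=\begin{cases}
   ct-\gamma_2\ln t&\text{if }\frac12<s<1,\\[1mm]
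   ct-\dfrac{(N-1)\mu}{4\pi c}(\ln t)^2-\gamma_3\ln t&\text{if }s=\frac12,\\[3mm]
   ct-\gamma_1t^{1-2s}-\gamma_2\ln t&\text{if }\frac14<s<\frac12,
  \end{cases}
 \end{equation}
 where $\gamma_3$ is given by \eqref{DefGamma3} below, and equals $\mu/(2\pi c)$ if $N=1$. If $s\leq1/4$, then
 \begin{equation}\label{Delay2}
  R(t)=ct-\gamma_1t^{1-2s}+O\big(t^{1-4s}+(\ln t)^2\big).
 \end{equation}
 \item[(iii)] For all $g\in\CC(\Sph)$ and $\eta>0$, there exist a spreading solution with compactly supported initial condition and a constant $\lambda$ such that $|\sigma-g-\lambda|\leq\eta$ on $\Sph$.
\end{enumerate}
\end{theorem}

In particular, the delay is bounded if and only if $N=1$ and $s>1/2$.
The shift $\sigma$ of a solution that becomes radial about some point is the restriction of an affine function. Hence (iii) gives a negative answer to the third question for $N\geq2$.
For $s\leq1/4$, the convergence \eqref{Cv} has the same precision as in the other cases, $R(t)$ being the radius of a level set of one fixed radial solution. In this range, however, we do not identify the terms contained in the remainder of \eqref{Delay2}.

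For the sinusoidal Peierls--Nabarro force, the mobility can be computed (see Remark~\ref{RqSinus}). If $s=1/2$ and $2\pi f(u)=\sin\vartheta-\sin(2\pi u+\vartheta)$ with $\vartheta\in(0,\pi/2)$, the radius of a loop in the plane is
\[
 R(t)=t\tan\vartheta-\frac{(\ln t)^2}{2\sin\vartheta\cos^2\vartheta}+O(\ln t).
\]

\paragraph{Outline}

The proof rests on the mechanism that Josien \cite{Josien}, after \cite{FM,Chen}, applies to the Weertman equation: a vertical error is traded for a horizontal shift, and the positivity of the fractional heat kernel then narrows the gap between a sub-solution and a super-solution.
Section~\ref{SecNot} gathers notations and classical facts.
In Section~\ref{SecLaw}, we apply this squeezing to the linearized equation, where it amounts to the proof of Harris' theorem in \cite{HM}. It yields Proposition~\ref{PropPsi}, and then a law for the velocity of a spherical front.
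In Section~\ref{SecBarrier}, we build sub-solutions and super-solutions that obey this law, using a corrector as in \cite{GM,IS,HP1}.
In Section~\ref{SecCv}, we prove Theorem~\ref{Th}. We borrow from \cite{RR} the plan of showing that the shift is first compact and then stable. Both steps are carried out there by estimates in polar coordinates; here they follow from comparisons with rotated and translated solutions.

\section{Notations and definitions}\label{SecNot}

\paragraph{Notations}
The letters $C$ and $\nu$ stand for positive constants that depend only on $N$, $s$ and $f$, and may change from line to line. We write $\|\cdot\|$ for the supremum norm, $B_r$ for the ball of radius $r$ centered at $0$, and $\Cb^k$ for the space of $\CC^k$ functions that are bounded together with their derivatives up to order $k$. We extend $f$ to an element of $\Cb^\infty(\R)$. The index $i$ always belongs to $\{-1,+1\}$.

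Curvature effects at radius $r\geq3$ are measured by the decreasing function
\[
 \eps(r):=r^{-2s}\ \text{ if }s<\tfrac12,\qquad \eps(r):=r^{-1}\ln r\ \text{ if }s=\tfrac12,\qquad \eps(r):=r^{-1}\ \text{ if }s>\tfrac12.
\]
It satisfies $\max(r^{-1},r^{-2s})\leq\eps(r)\leq Cr^{-s}$, $|\eps'(r)|\leq\eps(r)/r$, and
\begin{equation}\label{IntEps}
 \int_0^{+\infty}\min\Big(\frac{\lambda^2}r,\frac\lambda r,1\Big)\frac{\dd\lambda}{\lambda^{1+2s}}\leq C\eps(r).
\end{equation}

\paragraph{The operator $(-\Delta)^s$ and the evolution equation}
We denote by $L$ the operator $(-\Delta)^s$ on $\R^N$, and by $L_1$ the same operator on $\R$. If $g$ is bounded and of class $\CC^2$ near $x$, then
\begin{equation}\label{DefL}
 Lg(x)=\frac{a_N}2\int_{\R^N}\frac{2g(x)-g(x+z)-g(x-z)}{|z|^{N+2s}}\,\dd z.
\end{equation}
The integral of $a_N|z|^{-N-2s}$ over the hyperplane $\{z_1=y\}$ is $a_1|y|^{-1-2s}$. The kernel $K_t$ of $\ee^{-tL}$ is a smooth positive probability density, and $K_t(x)\leq Ct|x|^{-N-2s}$.

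Evolution equations are understood through the Duhamel formula. By a \emph{solution}, we mean a solution to \eqref{E} with values in $[0,1]$, and we set $\Res[w]:=\partial_tw+Lw-f(w)$. Each $u_0$ generates a unique solution, and all its derivatives are bounded on $[1,+\infty)\times\R^N$, independently of $u_0$. This is the usual bootstrap: for $t\leq1$, convolution with $K_t$ gains $s$ derivatives in the H\"older--Zygmund scale, at the integrable cost $Ct^{-1/2}$. In particular, solutions defined on time intervals that exhaust $\R$ converge in $\CC^\infty_{\rm loc}$, up to extraction, to a solution defined on $\R\times\R^N$.

We use the comparison principle in the following form. Let $\alpha(t,x)$ be bounded. Assume that $Z$ and $\partial_tZ+LZ$ are bounded on finite time intervals, that $\partial_tZ+LZ\geq\alpha Z$, and that $Z(0,\cdot)\geq0$. Then
\begin{equation}\label{Comp}
 Z(t,\cdot)\geq\ee^{-\|\alpha\|t}K_t*Z(0,\cdot).
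\end{equation}
The proof is that of \cite[Prop.\ 5.1]{Josien}: the Duhamel formula for $\ee^{\|\alpha\|t}Z$ and Gr\"onwall's lemma show that $Z\geq0$, and the same formula then gives \eqref{Comp}. If $\partial_tZ+LZ=\alpha Z$, without any sign condition on $Z(0,\cdot)$, it follows that
\begin{equation}\label{Comp2}
 Z(t,\cdot)\leq\ee^{\|\alpha\|t}K_t*\max(Z(0,\cdot),0).
\end{equation}

\paragraph{The traveling wave}
Since $\phi(x_1-ct)$ is a solution, $\phi\in\Cb^\infty(\R)$. By interpolation on unit balls, if a function of $\Cb^\infty$ is $O(|x|^{-p})$, then its derivatives are $O(|x|^{-p'})$ for all $p'<p$. Hence \eqref{Decay} implies
\begin{equation}\label{Decay2}
 |1-\phi(\xi)|+|\phi'(\xi)|+|\phi''(\xi)|\leq C|\xi|^{-2s}\qquad\text{for }\xi\leq-1.
\end{equation}
We fix $\beta>0$ and $\delta_1\in(0,1/8)$ such that $f'\leq-2\beta$ within distance $2\delta_1$ of $\{0,1\}$. As $m$ is bounded from below on the compact set $\{\delta_1\leq\phi\leq1-\delta_1\}$, there exists $A>0$ such that
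\begin{equation}\label{Key}
 Am(\xi)-f'(z)\geq2\beta\qquad\text{whenever }|z-\phi(\xi)|\leq\delta_1.
\end{equation}

\section{Mobility of the wave and a law for the velocity}\label{SecLaw}

Let $P_t$ be the semi-group of the equation $\partial_tg+\Lin g=0$ on $\LL^\infty(\R)$. In other words, $P_tg(\xi)=Z(t,\xi+ct)$, where $\partial_tZ+L_1Z=f'(\phi(x-ct))Z$ and $Z(0,\cdot)=g$. It preserves order, and $P_tm=m$. Differentiating this equation and using the bootstrap of Section~\ref{SecNot}, we get, for every $k$,
\begin{equation}\label{RegP}
 \sup_{t\leq1}\|P_tg\|_{\CC^k}\leq C_k\|g\|_{\CC^k}\qquad\text{and}\qquad\|P_1g\|_{\CC^k}\leq C_k\|g\|.
\end{equation}
Proposition~\ref{PropPsi} follows from a linear version of the squeezing argument.

\begin{lemma}\label{LemSqueeze}
There exists a nonnegative $\psi\in\LL^1(\R)$ such that, for all $g\in\LL^\infty(\R)$ and $t\geq0$,
\begin{equation}\label{Gap}
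 \Big\|P_tg-\Big(\int\psi g\Big)m\Big\|\leq C\ee^{-\nu t}\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
Set $A':=A/\beta$. By \eqref{Key},
\[
 (\partial_t+\Lin)\big(\ee^{-\beta t}+A'(1-\ee^{-\beta t})m\big)=\ee^{-\beta t}\big(Am-f'(\phi)-\beta\big)\geq0,
\]
whence $P_t1\leq\ee^{-\beta t}+A'm$. In particular, the operators $P_t$ are uniformly bounded.

Fix $T$ such that $\ee^{-\beta T}\leq1/4$, and $H$ such that $m\leq1/(16A')$ outside $[-H,H]$. By \eqref{Comp} and the positivity of $K_T$, there exists $\gamma\in(0,1)$ such that $P_Tg\geq2\gamma m$ on $[-H,H]$ whenever $g\geq0$ and $\int_0^1g\geq\int_0^1m$. Setting $\delta:=\gamma/(2A')$, such a function $g$ satisfies
\begin{equation}\label{Gain}
 P_Tg\geq2\gamma m-\delta/4\qquad\text{on }\R.
\end{equation}
Moreover, the weight $w:=m+\delta$ satisfies $P_Tw\leq(1+\gamma/2)m+\delta/4$.

Assume now that $|g|\leq w$. For at least one sign $i$, Estimate~\eqref{Gain} applies to $w+ig$. Therefore
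\[
 2\gamma m-\delta/4-P_Tw\leq iP_Tg\leq P_Tw,
\]
which implies
\[
 |P_Tg-i\gamma m|\leq(1-\gamma/2)m+\delta/2\leq(1-\gamma/2)w.
\]
We repeat the argument with $(P_Tg-i\gamma m)/(1-\gamma/2)$ in place of $g$, and so on. As $P_Tm=m$, we obtain numbers $\lambda_k$ such that
\[
 |P_{kT}g-\lambda_km|\leq(1-\gamma/2)^kw\qquad\text{and}\qquad|\lambda_{k+1}-\lambda_k|\leq(1-\gamma/2)^k.
\]
Since $\delta\leq w\leq C$, this proves \eqref{Gap} with some number $\Lambda(g)$ in place of $\int\psi g$.
Finally, by \eqref{Comp} and \eqref{Comp2}, the linear form $g\mapsto P_tg(0)/m(0)$ has a nonnegative density $\psi_t\in\LL^1(\R)$ for $t>0$. These forms converge in norm to $\Lambda$, so that $\psi_t$ converges in $\LL^1(\R)$ to a density $\psi$ of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPsi}]
Taking $g=m$ in \eqref{Gap} gives $\int\psi m=1$. If $g\in\Cb^\infty(\R)$, then $\int_0^tP_\tau\Lin g\,\dd\tau=g-P_tg$ remains bounded as $t\to+\infty$, which forces $\int\psi\,\Lin g=0$. If $\tilde\psi\in\LL^1(\R)$ has the same two properties, then $\int\tilde\psi P_tg$ does not depend on $t$. Letting $t\to+\infty$ yields $\int\tilde\psi g=\int\psi g$, whence $\tilde\psi=\psi$.

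Let $\Psi(H)$ be the left-hand side of \eqref{TailPsi}. Choose a smooth $g_0:\R\to[0,1]$ that vanishes on $[-1/2,1/2]$ and equals $1$ outside $[-1,1]$, and take $g=g_0(\cdot/H)$. For large $H$, we have $f'(\phi)\leq-2\beta$ on the support of $g$. Thus
\[
 2\beta\Psi(H)\leq\int\psi\,|L_1g-cg'|\leq CH^{-2s}+CH^{-1}\Psi(H/2).
\]
This gives first $\Psi(H)\leq CH^{-\min(1,2s)}$, and then \eqref{TailPsi} after a second application.
\end{proof}

\begin{remark}\label{RqSinus}
Let $s=1/2$ and $2\pi f(u)=\sin\vartheta-\sin(2\pi u+\vartheta)$. The wave is the classical one, namely $\phi(\xi)=\frac12-\frac1\pi\arctan(\xi\cos\vartheta)$ with $c=\tan\vartheta$. Differentiating \eqref{W} with respect to $\vartheta$, we find that $g:=\partial_\vartheta\phi+\frac1{2\pi}\in\Cb^\infty(\R)$ solves $\Lin g=\frac{\cos\vartheta}{2\pi}-\frac{m}{\cos^2\vartheta}$. Integration against $\psi$ gives $\mu=2\pi/\cos^3\vartheta$.
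\end{remark}

We next compare the action of $L$ on radial functions with that of $L_1$. Let $e_1$ be the first vector of the canonical basis. We define $k(\tau):=0$ for $\tau\leq0$, and
\begin{gather*}
 k(\tau):=a_N\tau^{N-1}\int_{\Sph}\frac{\dd e}{|e_1-\tau e|^{N+2s}}\quad\text{for }\tau>0,\qquad
 \kappa(y):=k(1+y)-\frac{a_1}{|y|^{1+2s}},\\
 D_rg(\xi):=r^{-2s}\int_\R\kappa(y)\big(g(\xi)-g(\xi+ry)\big)\,\dd y.
\end{gather*}

\begin{lemma}\label{LemRadial}
We have $|\kappa(y)|\leq C|y|^{-1-2s}$ for $|y|\geq1/2$, and
\begin{equation}\label{Kappa}
 \kappa(y)=\frac{(N-1)a_1}2\,\sgn(y)|y|^{-2s}+O(|y|^{-s})\qquad\text{for }0<|y|\leq\tfrac12.
\end{equation}
If $g\in\Cb^2(\R)$, $\rho\in\R$ and $|x|=r>0$, then
\begin{equation}\label{Split}
 L\big[g(|\cdot|-\rho)\big](x)=L_1g(r-\rho)+D_rg(r-\rho).
\end{equation}
Moreover, for $r'\geq r\geq3$,
\begin{equation}\label{BoundD}
 \|D_rg\|\leq C\eps(r)\|g\|_{\CC^1}\qquad\text{and}\qquad\|D_{r'}\phi-D_r\phi\|\leq C\frac{\eps(r)}r(r'-r).
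\end{equation}
\end{lemma}

\begin{proof}
The bound for $|y|\geq1/2$ is read on the definition. If $N=1$, then $\kappa(y)=a_1(2+y)^{-1-2s}$ for $y>-1$, and \eqref{Kappa} holds. If $N\geq2$, we set $\tau=1+y$ and use the variable $\lambda=|e-e_1|$:
\[
 k(\tau)=a_N|\mathbb{S}^{N-2}|\,\tau^{N-1}\int_0^2\frac{\lambda^{N-2}(1-\lambda^2/4)^{(N-3)/2}}{(y^2+\tau\lambda^2)^{N/2+s}}\,\dd\lambda.
\]
If we drop the factor $(1-\lambda^2/4)^{(N-3)/2}$ and integrate over $(0,+\infty)$, the right-hand side becomes $a_1\tau^{(N-1)/2}|y|^{-1-2s}$. For $|y|\leq1/2$, the error so made is at most
\[
 C+C\int_0^1(y^2+\lambda^2)^{-s}\,\dd\lambda\leq C|y|^{-s}.
\]
Expanding $\tau^{(N-1)/2}$ gives \eqref{Kappa}.

To prove \eqref{Split}, we replace $|z|^2$ by $|z|^2+\eta^2r^2$ in the kernels of $L$ and $L_1$. All the integrals then converge absolutely, and polar coordinates give \eqref{Split} with a kernel $\kappa_\eta$ in place of $\kappa$. The above computation, with $y^2+\eta^2$ in place of $y^2$, shows that
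\begin{equation}\label{Kappa2}
 |\kappa_\eta(y)|+|\kappa(y)|\leq C\min(|y|,1)\,|y|^{-1-2s}
\end{equation}
uniformly in $\eta$. We let $\eta\to0$ by dominated convergence.

The first estimate in \eqref{BoundD} follows from \eqref{Kappa2} and \eqref{IntEps}. For the second one, we write
\[
 \partial_r\big(r^{2s}D_r\phi(\xi)\big)=\int_\R y\kappa(y)\,m(\xi+ry)\,\dd y.
\]
If $s\leq1/2$, then $y\kappa(y)$ is bounded and this integral is $O(r^{-1})$. If $s>1/2$, then $|y\kappa(y)|\leq C|y|^{1-2s}$ and it is $O(r^{2s-2})$, because $m\in\LL^1\cap\LL^\infty$. In both cases, $|\partial_rD_r\phi|\leq C\eps(r)/r$.
\end{proof}

We now define the loss of velocity $h(r)$ at radius $r\geq3$, and a corrector $\chi_r$, by
\[
 h(r):=\int_\R\psi\,D_r\phi\qquad\text{and}\qquad\chi_r:=\int_0^{+\infty}P_t\big(h(r)m-D_r\phi\big)\,\dd t.
\]
The function $h(r)m-D_r\phi$ has zero integral against $\psi$, and $D_r$ commutes with derivatives. Hence, by \eqref{RegP}, \eqref{Gap} and \eqref{BoundD}, the integral defining $\chi_r$ converges in every $\Cb^k(\R)$, and
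\begin{equation}\label{Corrector}
 \Lin\chi_r+D_r\phi=h(r)m,\qquad|h(r)|+\|\chi_r\|_{\CC^2}\leq C\eps(r),\qquad|h'(r)|+\|\partial_r\chi_r\|\leq C\frac{\eps(r)}r,
\end{equation}
the last inequality being meant as a local Lipschitz bound.
We fix $r_0\geq6$ such that $|h|\leq c/2$ on $[r_0,+\infty)$, and we let $X$ be the solution to
\begin{equation}\label{Law}
 X'(t)=c-h(X(t)),\qquad X(0)=r_0.
\end{equation}
In particular, $c/2\leq X'\leq3c/2$.

\begin{proposition}\label{PropLaw}
If $s>1/4$, the difference between $X(t)$ and the right-hand side of \eqref{Delay} has a finite limit as $t\to+\infty$. If $s\leq1/4$, then $X$ has the expansion \eqref{Delay2}.
\end{proposition}

\begin{proof}
Set $G(y):=\int_y^{+\infty}\kappa$ for $y>0$, and $G(y):=-\int_{-\infty}^y\kappa$ for $y<0$. As $\phi(\xi)-\phi(\xi+ry)=\int_0^{ry}m(\xi+z)\,\dd z$, Fubini's theorem yields
\begin{equation}\label{Formh}
 h(r)=r^{-2s}\int_\R G(z/r)J(z)\,\dd z,\qquad\text{where}\quad J(z):=\int_\R\psi(\xi)m(\xi+z)\,\dd\xi.
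\end{equation}
The function $J$ is bounded and nonnegative, and $\int J=\mu$. By \eqref{Decay} and \eqref{TailPsi}, for $r\geq3$ and $p>0$,
\begin{equation}\label{TailJ}
 \int_{|z|>r}J\leq Cr^{-2s},\qquad\text{whence}\qquad
 \int_{|z|<r}\Big|\frac zr\Big|^pJ\leq C_p\begin{cases}r^{-\min(p,2s)}&\text{if }p\neq2s,\\ r^{-2s}\ln r&\text{if }p=2s.\end{cases}
\end{equation}
The function $G$ is bounded on $\{|y|\geq1/2\}$. Integrating \eqref{Kappa}, we find two constants $G_{\pm1}$ such that, for $0<|y|\leq1$,
\begin{equation}\label{ExpG}
 G(y)=G_{\sgn(y)}+\frac{(N-1)a_1}2\,\Theta(y)+O(|y|^{1-s}),
\end{equation}
where $\Theta(y):=|y|^{1-2s}/(2s-1)$ if $s\neq1/2$, and $\Theta(y):=-\ln|y|$ if $s=1/2$.

We claim that $G_{\pm1}=\omega$ if $s<1/2$. For $0<|y|\leq1/4$, the definition of $\kappa$ shows that $G(y)$ is the integral of $a_N|e_1-z|^{-N-2s}$ over $\{z_1<1+y\}\setminus B_{1+y}$. After a translation,
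\[
 G(y)=a_N\int_{\Omega_{1+y}}\frac{\dd z}{|z+ye_1|^{N+2s}},\qquad\text{where}\quad\Omega_\rho:=\Big\{z\in\R^N:-\frac{|z|^2}{2\rho}\leq z_1<0\Big\}.
\]
On $\Omega_{1+y}\subset\Omega_{3/4}$ we have $|z+ye_1|\geq|z|/2$: this is clear if $|z|\geq1$, and follows from $|z_1|\leq2|z|/3$ otherwise. Moreover, in polar coordinates,
\[
 a_N\int_{\Omega_\rho}\frac{\dd z}{|z|^{N+2s}}=\frac{a_N}{2s}\int_{e\cdot e_1>0}\frac{\dd e}{(2\rho\,e\cdot e_1)^{2s}}
 =\frac{a_N\,\pi^{(N-1)/2}\,\Gamma(\frac12-s)}{2s\,(2\rho)^{2s}\,\Gamma(\frac N2-s)}=\omega\rho^{-2s}.
\]
The claim follows by dominated convergence.

We insert \eqref{ExpG} into \eqref{Formh}. By \eqref{TailJ}, the region $|z|>r$ contributes $O(r^{-4s})$. The remainder of \eqref{ExpG} contributes $O(r^{-1-\nu})$ if $s>1/4$, and $O(r^{-4s})$ otherwise. The term containing $\Theta$ is bounded by \eqref{TailJ} if $s\leq1/4$. If $s>1/4$, its integral can be extended to $\R$ with an error $O(r^{-4s})$. Since $a_1=1/\pi$ for $s=1/2$, we obtain
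\[
 h(r)=\begin{cases}
  c\gamma_2r^{-1}+O(r^{-1-\nu})&\text{if }s>\frac12,\\
  \frac{(N-1)\mu}{2\pi}\,r^{-1}\ln(r/c)+c\gamma_3r^{-1}+O(r^{-1-\nu})&\text{if }s=\frac12,\\
  \mu\omega r^{-2s}+c\gamma_2r^{-1}+O(r^{-1-\nu})&\text{if }\frac14<s<\frac12,\\
  \mu\omega r^{-2s}+O(r^{-4s}+r^{-1}\ln r)&\text{if }s\leq\frac14,
 \end{cases}
\]
where
\begin{equation}\label{DefGamma3}
 \gamma_3:=\frac1c\int_\R\Big(G_{\sgn(z)}+\frac{N-1}{2\pi}\ln\frac c{|z|}\Big)J(z)\,\dd z.
\end{equation}
If $N=1$ and $s=1/2$, the explicit form of $\kappa$ gives $G_{\pm1}=1/(2\pi)$, so that $\gamma_3=\mu/(2\pi c)$.

Finally, by \eqref{Corrector} and \eqref{Law}, $X(t)-ct$ is $O(t^{1-2s})$ if $s<1/2$, and $O((\ln t)^2)$ otherwise. The bound on $h'$ then shows that $h(X(t))-h(ct)$ is $O(t^{-4s})$ in the first case, and $O(t^{-2}(\ln t)^3)$ in the second one. We conclude by integrating \eqref{Law}.
\end{proof}

\section{Radial sub-solutions and super-solutions to the evolution equation~\eqref{E}}\label{SecBarrier}

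In this section, we show that a large spherical front follows the law \eqref{Law}, up to an error of order $\eps^2$ on its velocity.

\begin{proposition}\label{PropBarrier}
There exist $\delta_0>0$ and $\tau_0\geq3$ with the following property. Let $\delta\in[0,\delta_0]$, $\tau\geq\tau_0$ and $i\in\{-1,+1\}$, and let $u$ be a solution such that $i\big[u(0,x)-\phi(|x|-X(\tau))\big]\leq\delta$ for all $x$. Then, for all $t\geq0$ and $x\in\R^N$,
\begin{equation}\label{Barrier}
 i\Big[u(t,x)-\phi\big(|x|-X(\tau+t)-i\,l(t)\big)\Big]\leq\delta\ee^{-\beta t}+C\eps(\tau+t),
\end{equation}
where $l(t):=C\big(\delta+\eps(\tau)+\int_\tau^{\tau+t}\eps^2\big)$.
\end{proposition}

The proof involves an approximate solution. Let $|\cdot|_*$ be a smooth function on $\R^N$ that coincides with $|\cdot|$ outside $B_{1/4}$ and takes values in $[0,1/4]$ on $B_{1/4}$. Given a $\CC^1$ function $\rho(t)\geq r_0$ with $|\rho'|\leq3c$, we set
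\[
 \zeta:=\rho\,|x/\rho|_*-\rho,\qquad V:=\phi(\zeta)+\chi_\rho(\zeta),\qquad\varpi:=\frac{\sqrt{1+\zeta^2}}{\rho+\sqrt{1+\zeta^2}}.
\]
Thus $\zeta=|x|-\rho$ outside $B_{\rho/4}$, and $\partial_t\zeta$, $\nabla\zeta$ and $\nabla^2\zeta$ are bounded by $C$. Until the end of the section, $\eps$ stands for $\eps(\rho(t))$. By \eqref{Decay2} and \eqref{Corrector},
\begin{equation}\label{Vphi}
 |V-\phi(|x|-\rho)|\leq C\eps.
\end{equation}
The weight $\varpi\in[0,1]$ will absorb the errors made far from the front. Its derivatives $\partial_t\varpi$, $\nabla\varpi$ and $\nabla^2\varpi$ are bounded by $C/\rho$. Using \eqref{Decay}, \eqref{IntEps} and \eqref{DefL}, we get
\begin{equation}\label{Weight}
 \min(1,|\zeta|/\rho)\leq2\varpi,\qquad m(\zeta)\varpi\leq C\eps,\qquad|(\partial_t+L)(\eps\varpi)|\leq C\eps^2.
\end{equation}

\begin{lemma}\label{LemApprox}
There exists $C_0$, depending only on $N$, $s$ and $f$, such that, almost everywhere,
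\begin{equation}\label{Approx}
 \big|\Res[V]-(\rho'-c+h(\rho))\,m(\zeta)\big|\leq C_0\eps\,\big(\varpi+\eps+|\rho'-c|\big).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $|x|\leq\rho/2$, so that $\varpi\geq1/3$. By \eqref{Decay2} and \eqref{Corrector}, the $\CC^2$ norm of $V-1$ on $B_{3\rho/4}$ is $O(\eps)$. The region $|z|>\rho/4$ contributes $O(\rho^{-2s})$ to \eqref{DefL}. Therefore $LV=O(\eps)$. Likewise, $\partial_tV$, $f(V)$ and $m(\zeta)$ are $O(\eps)$, and \eqref{Approx} holds.

Assume now that $r:=|x|\geq\rho/2$, and set $g:=\phi+\chi_\rho$. The functions $V$ and $g(|\cdot|-\rho)$ differ only on $B_{\rho/4}$, and by $O(\eps)$. Hence, by \eqref{Split},
\[
 LV=L_1g(\zeta)+D_rg(\zeta)+O(\eps\rho^{-2s}).
\]
By \eqref{BoundD}, \eqref{Corrector} and \eqref{Weight}, we have $D_r\chi_\rho=O(\eps^2)$ and $D_r\phi-D_\rho\phi=O(\eps\varpi)$. Moreover,
\[
 \partial_tV=-\rho'g'(\zeta)+O(\eps/\rho)\qquad\text{and}\qquad f(V)=f(\phi(\zeta))+f'(\phi(\zeta))\chi_\rho(\zeta)+O(\eps^2).
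\]
Summing these identities and using \eqref{W}, we find
\[
 \Res[V]=(\rho'-c)\big(m-\chi_\rho'\big)(\zeta)+\big(\Lin\chi_\rho+D_\rho\phi\big)(\zeta)+O(\eps\varpi+\eps^2).
\]
In view of \eqref{Corrector}, this is \eqref{Approx}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropBarrier}]
For a constant $M$ to be chosen, we define
\[
 q(t):=\big(\delta+M\eps(\tau)\big)\ee^{-\beta t}+M\eps(\tau+t)^2,\qquad\rho(t):=X\Big(\tau+t+i\,\frac{2A}c\int_0^tq\Big),
\]
and
\[
 w_i:=V+ip,\qquad\text{where}\quad p:=\frac{C_0}{2\beta}\,\eps\varpi+q.
\]
Once $M$ is fixed, we take $\delta_0$ small and $\tau_0$ large, so that $2Aq/c\leq1/2$, $|w_i-\phi(\zeta)|\leq\delta_1$ and $\tau_0\geq2/\beta$. The last condition gives $q'\geq-\beta q$. The first one gives $0<\rho'\leq3c$, and shows that $\rho(t)/(\tau+t)$ lies between two positive constants that do not depend on $M$. Since $\rho'=(c-h(\rho))(1+2iAq/c)$, we also have
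\[
 i(\rho'-c+h(\rho))\geq Aq\qquad\text{and}\qquad|\rho'-c|\leq C(\eps+q).
\]
There exists $z$ between $V$ and $w_i$ such that $i\Res[w_i]=i\Res[V]+(\partial_t+L)p-f'(z)p$. By \eqref{Key}, \eqref{Weight} and \eqref{Approx},
\begin{align*}
 i\Res[w_i]&\geq Aq\,m(\zeta)-C_0\eps\varpi-C\eps(\eps+q)+q'+\big(2\beta-Am(\zeta)\big)\Big(\frac{C_0}{2\beta}\eps\varpi+q\Big)\\
 &\geq\beta q-C_1\eps(\eps+q),
\end{align*}
where $C_1$ does not depend on $M$. We choose $M$ so large that $C_1\eps^2\leq\beta M\eps(\tau+t)^2/2$, and that the right-hand side of \eqref{Vphi} is at most $M\eps(\tau)$ at $t=0$. We then increase $\tau_0$ so that $C_1\eps\leq\beta/2$. With these choices, $i\Res[w_i]\geq0$, and $i(w_i-u)\geq0$ at $t=0$. By the comparison principle, $i(w_i-u)\geq0$ for all times.

It remains to observe that $0\leq i(\rho(t)-X(\tau+t))\leq3A\int_0^tq\leq l(t)$, and that $\eps(\tau)\ee^{-\beta t}\leq\eps(\tau+t)$. Together with \eqref{Vphi} and the monotonicity of $\phi$, this gives \eqref{Barrier}.
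\end{proof}

\begin{remark}\label{RqSpread}
Since $l(t)=o(t)$, any solution such that $u_0\geq\phi(|\cdot|-X(\tau_0))-\delta_0$ tends to $1$ locally uniformly. This applies if $u_0\geq1-\delta_0$ on a sufficiently large ball.
\end{remark}

\section{Convergence of the spreading solutions to the traveling wave}\label{SecCv}

We now prove Theorem~\ref{Th}. We first build one radial solution $v$ that converges to the wave; its radius is the function $R(t)$. Then we squeeze any spreading solution between two time shifts of $v$. Last, we use rotations to show that its shift is asymptotically equicontinuous, and translations to show that this shift converges.

The following rigidity lemma is the fractional analogue of a result of Berestycki and Hamel \cite{BH}. We prove it at the end of the section.

\begin{lemma}\label{LemLiouville}
Let $e\in\Sph$ and $l>0$, and let $U$ be a solution on $\R\times\R^N$ such that
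\[
 \phi(x\cdot e-ct+l)\leq U(t,x)\leq\phi(x\cdot e-ct-l).
\]
Then $U(t,x)=\phi(x\cdot e-ct-b)$ for some $b\in[-l,l]$.
\end{lemma}

\begin{corollary}\label{CorLimit}
Let $u_n$ be solutions, and let $t_n\to+\infty$, $\rho_n\to+\infty$, and $e_n\to e$ in $\Sph$. Assume that, for some $l>0$,
\[
 \phi(|x|-\rho_n-ct+l)-o(1)\leq u_n(t_n+t,x)\leq\phi(|x|-\rho_n-ct-l)+o(1),
\]
uniformly in $x$ and locally uniformly in $t\in\R$. Then there exists $b\in[-l,l]$ such that, up to extraction, $u_n(t_n+t,\rho_ne_n+x)\to\phi(x\cdot e-ct-b)$ in $\CC^1_{\rm loc}(\R\times\R^N)$, and
\[
 \sup_{r\geq0}\big|u_n(t_n+t,re_n)-\phi(r-\rho_n-ct-b)\big|\to0\qquad\text{locally uniformly in }t.
\]
\end{corollary}

\begin{proof}
As $|\rho_ne_n+x|-\rho_n\to x\cdot e$, the first claim follows from compactness and Lemma~\ref{LemLiouville}. It implies the second one where $|r-\rho_n|$ is bounded. Where $|r-\rho_n|$ is large, the assumption shows that both terms are close to $0$ or both are close to $1$.
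\end{proof}

When $s\leq1/4$, the two barriers of Proposition~\ref{PropBarrier} drift apart, since $\eps^2$ is not integrable. We therefore restart them at regular times.

\begin{lemma}\label{LemRef}
There exists $r_*\geq X(\tau_0)$ such that the solution $v$ with $v(0,x)=\phi(|x|-r_*)$ has the following properties. As $t\to+\infty$, the radius $R(t):=\sup\{|x|:v(t,x)\geq1/2\}$ tends to $+\infty$, and
\begin{equation}\label{Ref}
 \|v(t,\cdot)-\phi(|\cdot|-R(t))\|\to0,\qquad R(t+\tau)-R(t)\to c\tau\quad\text{locally uniformly in }\tau\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Consider radial solutions $w_n$, radii $\varrho_n$ and times $T_n\to+\infty$ such that
\[
 \|w_n(0,\cdot)-\phi(|\cdot|-\varrho_n)\|\leq\delta_0\qquad\text{and}\qquad T_n\eps(\varrho_n)\to0.
\]
We write $\varrho_n=X(\tau_n)$ and apply Proposition~\ref{PropBarrier}. For $t\leq2T_n$, the shift $l(t)$ is bounded and $X(\tau_n+t)=\varrho_n+ct+o(1)$. Corollary~\ref{CorLimit} thus provides $b\in\R$ such that, up to extraction and locally uniformly in $t$,
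\begin{equation}\label{Restart}
 \big\|w_n(T_n+t,\cdot)-\phi\big(|\cdot|-\varrho_n-c(T_n+t)-b\big)\big\|\to0.
\end{equation}

We deduce that there exist $T\geq1$ and $r_*\geq X(\tau_0)$ such that, for every radial solution $w$ and every $r\geq r_*$,
\[
 \|w(0,\cdot)-\phi(|\cdot|-r)\|\leq\delta_0\quad\Longrightarrow\quad\|w(T,\cdot)-\phi(|\cdot|-r')\|\leq\delta_0\ \text{ for some }r'\geq r+1.
\]
Otherwise, there would be counterexamples $(w_n,\varrho_n)$ with $T=n$ and $\eps(\varrho_n)\leq n^{-2}$, which contradicts \eqref{Restart}. By induction, there exist radii $\bar r_k\geq r_*+k$ such that $\|v(kT,\cdot)-\phi(|\cdot|-\bar r_k)\|\leq\delta_0$ for all $k\geq0$.

Let now $t_n\to+\infty$. We choose integers $k_n$ such that $T_n:=t_n-k_nT$ belongs to $[t_n^{s/2},t_n^{s/2}+T)$. Then $T_n\eps(\bar r_{k_n})\to0$, and \eqref{Restart} applies to $w_n=v(k_nT+\cdot,\cdot)$. Since $\phi$ is decreasing and $\phi(0)=1/2$, it implies that
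\[
 R(t_n+t)=\bar r_{k_n}+c(T_n+t)+b+o(1)
\]
along a subsequence, locally uniformly in $t$. All the claims thus hold along a subsequence of $(t_n)$. As $(t_n)$ is arbitrary, the lemma follows.
\end{proof}

We say that a solution $u$ is \emph{trapped} if there exists $l>0$ such that, uniformly in $x$ as $t\to+\infty$,
\begin{equation}\label{Trapped}
 \phi(|x|-R(t)+l)-o(1)\leq u(t,x)\leq\phi(|x|-R(t)-l)+o(1).
\end{equation}
In particular, $v$ is trapped. The next lemma is the counterpart of \cite[Lem.\ 5.4]{Josien}: the wave is replaced by a trapped solution, and the space shift by a time shift.

\begin{lemma}\label{LemStab}
Let $u$ be trapped. There exists $T_u\geq1$ such that, for all $T\geq T_u$ and $\delta\in[0,\delta_1]$, the functions
\begin{equation}\label{Defw}
 w_i(t,x):=u\Big(T+t+i\,\frac{A\delta}{c\beta}\big(1-\ee^{-\beta t}\big),x\Big)+i\delta\ee^{-\beta t}
\end{equation}
satisfy $i\Res[w_i]\geq0$ for $t\geq0$. Consequently, for every solution $w$, every $T\geq T_u$ and every $\delta\geq0$,
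\begin{equation}\label{Stab}
 i\big[w(0,\cdot)-u(T,\cdot)\big]\leq\delta\quad\Longrightarrow\quad i\big[w(t,\cdot)-u(T+t,\cdot)\big]\leq C\delta\quad\text{for all }t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_n\to+\infty$ and $x_n\in\R^N$. If $|x_n|-R(t_n)$ is bounded, then by \eqref{Ref} and Corollary~\ref{CorLimit}, the pair $(u,\partial_tu)(t_n,x_n)$ tends, up to extraction, to $(\phi(\xi),cm(\xi))$ for some $\xi$. Otherwise, up to extraction, $u(t_n+\cdot,x_n)$ tends locally uniformly to $0$ or to $1$, and this pair tends to $(0,0)$ or to $(1,0)$. In view of \eqref{Key} and of the choice of $\delta_1$, it follows that, for all large $t$ and all $x$,
\[
 \frac Ac\,\partial_tu(t,x)-f'(z)\geq\beta\qquad\text{whenever }|z-u(t,x)|\leq\delta_1.
\]
On the other hand, $i\Res[w_i]=\delta\ee^{-\beta t}\big(\frac Ac\partial_tu-f'(z)-\beta\big)$, where $u$ is evaluated as in \eqref{Defw} and $|z-u|\leq\delta$. This proves the first claim. As $|\partial_tu|\leq C$ for times larger than $1$, the comparison principle gives \eqref{Stab} if $\delta\leq\delta_1$. If $\delta>\delta_1$, then \eqref{Stab} holds with $C=1/\delta_1$.
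\end{proof}

Translating $v$ in time and space adds an affine function of $e$ to the position of its front. On the sphere, affine functions touch any continuous function from above and from below, up to a small error. This is why a shift that is present at a late time persists.

\begin{lemma}\label{LemFreeze}
For all $\eta>0$ and $M>0$, there exists $T_*$ with the following property. Let $T\geq T_*$, and let $g:\Sph\to[-M,M]$ satisfy
\begin{equation}\label{Modulus}
 |g(e)-g(e')|\leq\eta+M(1-e\cdot e')\qquad\text{for all }e,e'\in\Sph.
\end{equation}
If $w$ is a solution such that $|w(0,re)-\phi(r-R(T)-g(e))|\leq\eta$ for all $r>0$ and $e\in\Sph$, then
\[
 \big|w(t,re)-\phi\big(r-R(T+t)-g(e)\big)\big|\leq C\eta\qquad\text{for all }t\geq0,\ r>0,\ e\in\Sph,
\]
where $C$ depends neither on $\eta$ nor on $M$.
\end{lemma}

\begin{proof}
There exists $T_*$ such that, if $t\geq T_*$, $|y|\leq M$ and $c|\tau|\leq2M+\eta$, then $t+\tau\geq T_v$ and
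\begin{equation}\label{Translate}
 \sup_{r,e}\big|v(t+\tau,re+y)-\phi\big(r-R(t)-c\tau+y\cdot e\big)\big|\leq\eta.
\end{equation}
This follows from \eqref{Ref}. Indeed, as $t\to+\infty$, we have $|re+y|=r+y\cdot e+o(1)$ for $r\geq R(t)/2$, while both terms tend to $1$ for $r\leq R(t)/2$.

Fix $e'\in\Sph$ and a sign $i$. We choose $y:=iMe'$ and $c\tau:=g(e')+i(\eta+M)$. By \eqref{Modulus}, $i[c\tau-y\cdot e-g(e)]\geq0$ for all $e$. Since $\phi$ is decreasing, \eqref{Translate} gives $i[w(0,x)-v(T+\tau,x+y)]\leq2\eta$. Applying \eqref{Stab} to $v$ and to a translate of $w$, we obtain
\[
 i\big[w(t,x)-v(T+t+\tau,x+y)\big]\leq C\eta\qquad\text{for all }t\geq0.
\]
We take $x=re'$ and use \eqref{Translate} again. As $c\tau-y\cdot e'=g(e')+i\eta$ and $\phi$ is Lipschitz continuous, we get $i[w(t,re')-\phi(r-R(T+t)-g(e'))]\leq C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th}]
We work with the function $R$ of Lemma~\ref{LemRef}. Steps 1 to 3 prove (i), Step 4 proves (ii), and Step 5 proves (iii).

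\paragraph{Step 1}
Let $u$ be a spreading solution. We show that it is trapped. Let $Y$ solve $Y'=f(Y)$ with $\limsup_{|x|\to+\infty}u_0(x)<Y(0)<\theta$. Then $Y(t)\to0$, and \eqref{Comp2} applied to $u-Y$ yields
\begin{equation}\label{Far}
 \limsup_{|x|\to+\infty}u(t,x)\leq Y(t)\underset{t\to+\infty}{\longrightarrow}0.
\end{equation}
Likewise, $v(T_v,x)\to0$ as $|x|\to+\infty$. Since $u$ and $v$ tend to $1$ locally uniformly, we can choose first $t_1$, and then $t_2\geq T_v$, such that
\[
 v(T_v,\cdot)-\delta_1\leq u(t_1,\cdot)\leq v(t_2,\cdot)+\delta_1.
\]
We compare $u(t_1+\cdot,\cdot)$ with the functions \eqref{Defw} built on $v$. By \eqref{Ref}, we obtain \eqref{Trapped} for some $l$.

For large $t$ and each $e\in\Sph$, we can therefore pick $\sigma_t(e)\in[-l-1,l+1]$ such that $u(t,(R(t)+\sigma_t(e))e)=1/2$. Then
\begin{equation}\label{Profile}
 \sup_{r,e}\big|u(t,re)-\phi(r-R(t)-\sigma_t(e))\big|\underset{t\to+\infty}{\longrightarrow}0.
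\end{equation}
Indeed, along any sequence $(t_n,e_n)$ with $t_n\to+\infty$, Corollary~\ref{CorLimit} applies after extraction with $\rho_n=R(t_n)$, and it forces $\sigma_{t_n}(e_n)\to b$.

\paragraph{Step 2}
We estimate the oscillation of $\sigma_t$. Given $e,e'\in\Sph$, let $Q$ be an orthogonal map such that $Qe=e'$ and $|Q-{\rm Id}|=|e-e'|$. The function $u(t,Qx)$ is a solution. Hence, for $T\geq T_u$, \eqref{Stab} gives
\[
 \|u(t,Q\,\cdot)-u(t,\cdot)\|\leq C\|u(T,Q\,\cdot)-u(T,\cdot)\|\qquad\text{for all }t\geq T.
\]
At the point $(R(t)+\sigma_t(e))e$, the difference on the left-hand side equals $\phi(\sigma_t(e)-\sigma_t(e'))-\phi(0)+o(1)$, by \eqref{Profile}. As $m$ is bounded from below on $[-2l-2,2l+2]$, there exists $C_u$, independent of $T$, such that
\begin{equation}\label{Osc}
 |\sigma_t(e)-\sigma_t(e')|\leq C_u\|u(T,Q\,\cdot)-u(T,\cdot)\|+o(1)
\end{equation}
as $t\to+\infty$, uniformly in $e$ and $e'$.

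Let $\eta>0$. By \eqref{Far}, we can fix $T\geq T_u$ such that $C_uu(T,\cdot)\leq\eta/2$ outside a ball. Inside this ball, $u(T,\cdot)$ is uniformly continuous. Hence there exists $\lambda_\eta>0$ such that, for all large $t$,
\begin{equation}\label{Equi}
 |e-e'|\leq\lambda_\eta\quad\Longrightarrow\quad|\sigma_t(e)-\sigma_t(e')|\leq\eta.
\end{equation}

\paragraph{Step 3}
We have $|\sigma_t|\leq l+1$ and $1-e\cdot e'=|e-e'|^2/2$. By \eqref{Equi}, there thus exists $M$ such that $g=\sigma_T$ takes values in $[-M,M]$ and satisfies \eqref{Modulus} for all large $T$. By \eqref{Profile}, Lemma~\ref{LemFreeze} applies to $w=u(T+\cdot,\cdot)$ if $T$ is large enough. It gives
\[
 \big|\phi\big(\sigma_t(e)-\sigma_T(e)\big)-\phi(0)\big|\leq C\eta\qquad\text{for all }t\geq T\text{ and }e\in\Sph.
\]
As $\eta$ is arbitrary, $\sigma_t$ converges uniformly to a function $\sigma$. This function is continuous by \eqref{Equi}, and \eqref{Profile} becomes \eqref{Cv}.

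If $u_0$ has compact support, then $u(T_u,x)=O(|x|^{-N-2s})$ by \eqref{Comp2}. By interpolation, $|x||\nabla u(T_u,x)|$ is bounded. Therefore $\|u(T_u,Q\,\cdot)-u(T_u,\cdot)\|$ is at most a constant times $|Q-{\rm Id}|$. Letting $t\to+\infty$ in \eqref{Osc} shows that $\sigma$ is Lipschitz continuous.

\paragraph{Step 4}
We apply Proposition~\ref{PropBarrier} to $v$, with $\delta=0$, and we evaluate \eqref{Barrier} at $|x|=R(t)$, where $v=1/2$. For large $t$, this gives
\[
 |R(t)-X(t)|\leq C\Big(1+\int_3^t\eps^2\Big).
\]
If $s\leq1/4$, Expansion~\eqref{Delay2} then follows from Proposition~\ref{PropLaw}.

If $s>1/4$, then $\eps^2$ is integrable and $R-X$ is bounded for large times. For large $T$, we define $\tau_T$ by $X(\tau_T)=R(T)$, so that $\tau_T-T$ is bounded. We apply Proposition~\ref{PropBarrier} to $v(T+\cdot,\cdot)$, with $\tau=\tau_T$ and $\delta=\|v(T,\cdot)-\phi(|\cdot|-R(T))\|$. By \eqref{Ref}, we obtain
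\[
 \sup_{t\geq0}|R(T+t)-X(\tau_T+t)|\underset{T\to+\infty}{\longrightarrow}0.
\]
Since $X'\to c$, we also have $X(\tau_T+t)-X(T+t)=R(T)-X(T)+o(1)$, uniformly in $t\geq0$. Hence $R-X$ satisfies the Cauchy criterion at infinity. By Proposition~\ref{PropLaw}, $R$ differs from the right-hand side of \eqref{Delay} by a constant plus $o(1)$. Replacing $R$ by this right-hand side only adds a constant to $\sigma$, which affects neither (i) nor (iii).

\paragraph{Step 5}
Let $g\in\CC(\Sph)$ and let $\eta\in(0,\delta_0)$. By uniform continuity, \eqref{Modulus} holds for some $M\geq\|g\|$. For large $T$, we consider the compactly supported initial condition
\[
 u_0(re):=\max\big\{\phi(r-R(T)-g(e))-\eta,\,0\big\}.
\]
By Remark~\ref{RqSpread}, it generates a spreading solution. We compare \eqref{Cv} with the conclusion of Lemma~\ref{LemFreeze}. As $R(T+t)-R(t)\to cT$, we obtain $|\phi(\sigma-g-cT)-\phi(0)|\leq C\eta$. If $\eta$ is small, then $|\sigma-g-cT|\leq C\eta$, which proves (iii).
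\end{proof}

It remains to establish the rigidity lemma. We use the sliding method, as in \cite{BH}.

\begin{proof}[Proof of Lemma~\ref{LemLiouville}]
We write $\xi=x\cdot e-ct$. Fix $(\tau,y)$ such that $y\cdot e=c\tau$, and set
\[
 Z_\lambda(t,x):=U(t,x)-U(t+\tau,x+y+\lambda e)\qquad\text{for }\lambda\in[0,2l].
\]
Then $Z_{2l}\geq0$. Each $Z_\lambda$ solves an equation $\partial_tZ+LZ=\alpha Z$ with $\|\alpha\|\leq\|f'\|$. If $H$ is large enough, then $\alpha\leq-2\beta$ outside the slab $\Sigma:=\{|\xi|\leq H\}$, for all $\lambda$. Let $\lambda_*$ be the smallest $\lambda\in[0,2l]$ such that $Z_\lambda\geq0$, and assume that $\lambda_*>0$.

Suppose first that $\inf_\Sigma Z_{\lambda_*}>0$. As $\nabla U$ is bounded, there exists $\lambda\in(0,\lambda_*)$ such that $Z_\lambda\geq0$ on $\Sigma$. For $t_0\in\R$, the function $\tilde Z:=Z_\lambda+\ee^{-2\beta(t-t_0)}$ is nonnegative at time $t_0$, and it satisfies $\partial_t\tilde Z+L\tilde Z\geq\min(\alpha,-2\beta)\tilde Z$. Hence $\tilde Z\geq0$ for $t\geq t_0$. Letting $t_0\to-\infty$ gives $Z_\lambda\geq0$, which contradicts the definition of $\lambda_*$.

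Suppose next that $Z_{\lambda_*}(t_n,x_n)\to0$ for some points $(t_n,x_n)\in\Sigma$. Up to extraction, $U(t_n+\cdot,x_n+\cdot)$ converges to a solution $\bar U$ lying between $\phi(\xi+l+H)$ and $\phi(\xi-l-H)$. The function $\bar U(t,x)-\bar U(t+\tau,x+y+\lambda_*e)$ is nonnegative and vanishes at $(0,0)$. By \eqref{Comp}, it vanishes for $t<0$, and then for all $t$ by uniqueness. Thus $\bar U(k\tau,ky+k\lambda_*e)$ does not depend on $k\in\mathbb{Z}$. This is absurd, since it tends to $0$ as $k\to+\infty$ and to $1$ as $k\to-\infty$.

Therefore $Z_0\geq0$. Changing $(\tau,y)$ into $(-\tau,-y)$, we get $Z_0=0$, so that $U$ is a function $\Phi$ of $\xi$ only. Let $b$ be the smallest number in $[-l,l]$ such that $\Phi\leq\phi(\cdot-b)$. If $\Phi\neq\phi(\cdot-b)$, then $b>-l$, and $\Phi<\phi(\cdot-b)$ everywhere by \eqref{Comp}. The difference is then bounded from below by a positive constant on $[-H,H]$. The argument of the first case, applied to $\phi(\xi-b')-U$ with $b'$ slightly smaller than $b$, contradicts the minimality of $b$.
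\end{proof}

\end{document}
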